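\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\begin{frontmatter}
\title{Pre-Expansivity beyond Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton (CA) is pre-expansive if the history of a fixed finite window distinguishes any two configurations that differ in finitely many cells. Gajardo, Nesme and Theyssier introduced this notion, proved that no Abelian CA of dimension $d\geq2$ has it, and left open whether even two differences can always be detected on $\Z^2$ or on the free group.

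For every $d\geq 2$ we construct a reversible pre-expansive CA on the product of a full shift with a subshift of finite type. On the full shift itself, over $\Z^d$, free groups and many other groups, we construct reversible CA that are pre-expansive at almost every configuration. In both cases the window is a single cell and the detection time is optimal up to a constant factor. We also show that, for every $k$, there are $k$-expansive CA on full shifts over $\Z^d$, over free groups, and over every group with a regular normal form. We do not decide whether a CA on a full $\Z^d$-shift can be pre-expansive at every configuration.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An observer who watches a few cells of a cellular automaton (CA) receives a bounded amount of information at each step. On the line this can be enough to recover the whole initial configuration. The CA is then positively expansive, and its dynamics is well understood \cite{kurka}. On $\Z^d$ with $d\geq2$, or on a non-Abelian free group, balls grow too fast and no such CA exists \cite{shereshevsky,pivato}.

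The Garden of Eden theorem \cite{cagroups} suggests asking the observer only to tell apart configurations that differ in finitely many cells. This is \emph{pre-expansivity}, introduced by Gajardo, Nesme and Theyssier \cite{GNT}, together with \emph{$k$-expansivity}, where exactly $k$ cells differ. One of their main aims was to find a form of expansivity that survives on lattices other than the line. They obtained reversible pre-expansive CA in dimension one. Elsewhere they obtained an obstruction and a few examples: no Abelian CA on $\Z^d$ is pre-expansive when $d\geq2$, some CA on $\Z^2$ is $1$- and $3$-expansive, and some CA on the free group is $k$-expansive for all odd $k$. Their first two open problems concern:
\begin{itemize}
\item the existence of pre-expansive CA in dimension $d\geq2$;
\item the existence of $2$-expansive CA on $\Z^2$ and on the free group, and more generally the set of $k$ for which a given group carries a $k$-expansive CA.
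\end{itemize}
The notion has since been related to randomization by Abelian CA \cite{HST}, and expansivity has been studied for finite automata networks \cite{BGT} and for group CA \cite{CDM}. We know of no published progress on these two problems.

The first problem asks for a CA that is defined on a full shift, works in every background, and detects perturbations of every finite size. We show that any two of these three requirements can be met.
\begin{enumerate}
\item For every $d\geq2$ there is a reversible pre-expansive CA on $Z\times Q^{\Z^d}$, where $Z$ is a non-empty subshift of finite type and $|Q|\geq2$ (Theorem~\ref{thm:sft}). No CA on such a space is positively expansive.
\item On a full shift over $\Z^d$, over a free group, or over any non-elementary hyperbolic group, there is a reversible CA that is pre-expansive at almost every configuration. It can be chosen to have any given reversible CA as a factor (Theorem~\ref{thm:ae}).
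\item For every $k$ and every group with a regular normal form, there is a $k$-expansive CA on a full shift over that group (Theorem~\ref{thm:k}). This solves the second problem for $\Z^d$ and free groups, and more generally for all automatic and all polycyclic groups: every $k$ occurs.
\end{enumerate}
In all three results the observer watches a single cell. In the first two, perturbations of the ball $B_n$ are detected in time $O(|B_n|)$, which no CA can improve (Proposition~\ref{prop:lower}). So the counting argument that rules out positive expansivity only slows down the detection of finite perturbations.

We do not settle the first problem in its original form, where all three requirements hold together. Theorem~\ref{thm:sft} shows that a negative answer could not follow from positive entropy, from finite type, or from the presence of a full shift as a direct factor.

Our almost-everywhere property differs from the measure-theoretic expansivity of Gilman \cite{gilmanlinear}. There a null set of perturbed configurations is neglected, and the finite perturbations of a configuration form a null set. Here they all have to be detected. The property is closer to damage spreading \cite{BRR}. The automata of Theorems~\ref{thm:ae} and~\ref{thm:sft} are partitioned CA \cite{MH} whose cells apply a polynomial hash function, in the spirit of \cite{CW}. Generic linear coefficients were used to obtain expansivity of finite networks in \cite{BGT}. The main new point is that a fresh coefficient can be supplied at each step along the path of a difference, although this path depends on the coefficients. Other borrowed ideas are credited where they appear.

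The paper is organized as follows. Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:tools} collects the tools for following a difference through space-time. Section~\ref{sec:ae} treats pre-expansivity almost everywhere. Section~\ref{sec:k} treats $k$-expansivity, which we also show to be undecidable. In Section~\ref{sec:Zd} we turn to $\Z^d$, build the pre-expansive example, and prove that no Abelian CA is $k$-expansive for all $k$.

\section{Formal Setting and Basic Definitions}
\label{sec:def}

Throughout, $\G$ is an infinite finitely generated group with identity $e$, and $S$ is a finite symmetric generating set that contains $e$. We write $|g|$ for the word length of $g$, and $B_n=S^n$ for the ball of radius $n$. For each $g\neq e$ we fix $s(g)\in S$ such that $|g\,s(g)|=|g|-1$. The group $\Z^d$ is written additively, with $S=\{0,\pm e_1,\dots,\pm e_d\}$ unless stated otherwise.

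For a finite alphabet $Q$, the \emph{full shift} $Q^\G$ is the set of \emph{configurations} $c:\G\to Q$. It carries the product topology, the action of $\G$ by left translations, and the uniform product measure $\mu$. A \emph{subshift} is a closed invariant subset. It is \emph{of finite type} (an SFT) if it can be defined by finitely many forbidden patterns. A subshift over $\Z$ is \emph{effective} if it can be defined by a recursively enumerable set of forbidden words.

A \emph{cellular automaton} on a subshift $X$ is a map $F:X\to X$ of the form $F(c)(g)=f\bigl((c(gx))_{x\in V}\bigr)$, where the \emph{neighborhood} $V\subset\G$ is finite. It is \emph{reversible} if it has an inverse which is a CA. It is \emph{Abelian} if $X=Q^\G$ for a non-trivial finite Abelian group $Q$ and $F$ is a group endomorphism.

A finite set $W\subset\G$, called a \emph{window}, \emph{separates} $c$ and $c'$ \emph{by time $t$} if $F^j(c)|_W\neq F^j(c')|_W$ for some $0\leq j\leq t$. It \emph{separates} them if it does so by some time. When $W=\{e\}$ we say that \emph{the origin} separates them. Two configurations are \emph{asymptotic} if they differ in finitely many cells.

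\begin{defi}
A CA $F$ on $X$ is \emph{pre-expansive at $c$, with window $W$}, if $W$ separates $c$ from every other configuration of $X$ that is asymptotic to $c$. It is
\begin{itemize}
\item \emph{pre-expansive} if this holds at every $c\in X$ with the same window;
\item \emph{$k$-expansive} if some window separates all pairs that differ in exactly $k$ cells;
\item \emph{positively expansive} if some window separates all pairs of distinct configurations.
\end{itemize}
\end{defi}

On full shifts these are the notions of \cite{GNT}. On a subshift without distinct asymptotic configurations, pre-expansivity holds vacuously. We therefore only consider spaces $Z\times Q^\G$ with $|Q|\geq 2$, in which every configuration can be perturbed on every finite set.

\section{Following a Difference: Toolbox}
\label{sec:tools}

We begin with the limit that counting imposes on every CA.

\begin{prop}\label{prop:lower}
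Let $F$ be a CA on $Z\times Q^\G$, where $Z$ is a subshift (possibly a single point) and $|Q|\geq2$, and let $W$ be a window. There is $\kappa>0$ such that the following holds for every $\zeta\in Z$, for $\mu$-almost every $c\in Q^\G$, and for all large $n$. Some $c'\neq c$ agrees with $c$ outside $B_n$, and $W$ does not separate $(\zeta,c)$ and $(\zeta,c')$ by time $\kappa|B_n|$.
\end{prop}
\begin{proof}
For small $\kappa$ and large $n$, the window has at most $|Q|^{|B_n|/2}$ possible histories up to time $\kappa|B_n|$. Fix $\zeta$ and the values of $c$ outside $B_n$. Among the $|Q|^{|B_n|}$ ways of filling $B_n$, at most $|Q|^{|B_n|/2}$ produce a history that no other one produces. So the conclusion fails for a given large $n$ with probability at most $|Q|^{-|B_n|/2}$. Since $|B_n|>n$, the Borel--Cantelli lemma applies.
\end{proof}

\begin{rem}\label{rem:nopos}
If $F$ is positively expansive with window $B_m$, then by compactness the history of $B_m$ up to some time $T$ determines the initial content of $B_{m+1}$. By translation invariance and induction, its history up to time $nT$ determines the initial content of $B_{m+n}$. Proposition~\ref{prop:lower} therefore excludes positive expansivity on $Z\times Q^{\Z^d}$ for $d\geq2$. This is the counting obstruction of \cite{shereshevsky,pivato}.
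\end{rem}

To obtain upper bounds we will follow one cell at which two orbits differ, and show that it performs a random walk biased towards the origin.

\begin{lemm}\label{lem:walk}
Let $N\geq1$ and let $(x_t)_{t\in\N}$ be random cells, with $x_0$ deterministic and $|x_{t+1}|\leq|x_t|+N$. Suppose that, conditionally on any value of $(x_0,\dots,x_t)$ with $x_t\neq e$, we have $|x_{t+1}|=|x_t|-1$ with probability at least $1-4^{-N-1}$. Then
\[\Pr\bigl(x_j\neq e\text{ for all }j\leq t\bigr)\leq 4^{|x_0|}\,2^{-t}.\]
\end{lemm}
\begin{proof}
Let $M_t=4^{|x_t|}$ if $x_j\neq e$ for all $j\leq t$, and $M_t=0$ otherwise. Then
\[\mathbb{E}M_{t+1}\leq\bigl(4^{-1}+4^{N}4^{-N-1}\bigr)\,\mathbb{E}M_t=\tfrac12\,\mathbb{E}M_t,\]
and $M_t\geq1$ on the event in question.
\end{proof}

Given a prime $p$, let $\K$ be the field with $p^{|S|}$ elements. We fix an $\F_p$-linear identification of $\K$ with $\F_p^S$, and write $v_s$ for the coordinates of $v\in\K$. The \emph{scattering map} $\Gamma:\K^\G\to\K^\G$ sends each coordinate to the corresponding neighbor:
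\[\Gamma(v)(gs)_s=v(g)_s\qquad(g\in\G,\ s\in S).\]
It is an additive and reversible CA. The bias of the walk will come from the next estimate.

\begin{lemm}\label{lem:hash}
Let $P\in\K[X]$ be non-constant of degree at most $5$, let $s\in S$, and let $\xi$ be uniform in $\K^\times$. Then $\Pr\bigl(P(\xi)_s=0\bigr)\leq10/p$.
\end{lemm}
\begin{proof}
There are $|\K|/p$ elements $v$ with $v_s=0$, each has at most $5$ preimages under $P$, and $|\K^\times|\geq|\K|/2$.
\end{proof}

\section{Pre-expansivity Almost Everywhere}
\label{sec:ae}

\subsection{Axial groups}

Our construction needs a direction in which signals outrun all other influences.

\begin{defi}
An element $a\notin S$ is an \emph{axis} for $S$ if, for every $t\geq1$, the word $a\cdots a$ is the only word of length $t$ over $\Sigma=S\cup\{a,a^{-1}\}$ that represents $a^t$. The group $\G$ is \emph{axial} if every choice of $S$ admits an axis.
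\end{defi}

Since $S$ is symmetric and contains $e$, an axis satisfies, for all $t\geq1$,
\begin{equation}\label{eq:axis}
a^{t}\notin S\Sigma^{t-1},\qquad a^{-t}\notin S\Sigma^{t-1},\qquad a^{2t}\notin\Sigma^{2t-2}.
\end{equation}

Recall that a \emph{homogeneous quasi-morphism} is a map $\varphi:\G\to\R$ such that $\varphi(g^t)=t\varphi(g)$ for all $t\in\Z$ and $|\varphi(gh)-\varphi(g)-\varphi(h)|\leq D$ for some constant $D$.

\begin{lemm}\label{lem:axial}
A group with a non-zero homogeneous quasi-morphism is axial.
\end{lemm}
\begin{proof}
Let $M=\max_{s\in S}|\varphi(s)|$ and choose $a$ with $\varphi(a)>M+2D$. A word of length $t$ over $\Sigma$ with $j\geq1$ letters in $S$ is a product of these $j$ letters and of at most $j+1$ powers of $a$. So the value of $\varphi$ on it is at most $(t-j)\varphi(a)+jM+2jD<\varphi(a^t)$. A word of length $t$ over $\{a,a^{-1}\}$ represents $a^t$ only if all its letters are $a$, because $a$ has infinite order.
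\end{proof}

Thus every group that maps onto $\Z$ is axial, in particular $\Z^d$ and the free groups. Non-elementary hyperbolic groups are axial too, since they have non-zero homogeneous quasi-morphisms \cite{EF}.

The goal of this section is the following result. When the alphabet is a group, configurations are multiplied cell by cell.

\begin{theo}\label{thm:ae}
Let $\G$ be axial and let $H$ be a reversible CA on $A^\G$ (possibly $|A|=1$). Choose $S$ to contain a neighborhood of $H^{-1}$. There are a finite group $Q$, a reversible CA $F$ on $Q^\G$ having $H$ as a factor, and a constant $C$, with the following properties.
\begin{enumerate}
\item Let $\delta\in Q^\G$ differ from the identity of $Q$ at some cell of $B_n$. Then for all $t$,
\[\mu\{c:\text{the origin does not separate $c$ and $c\delta$ by time $t$}\}\leq4^n2^{-t}.\]
\item The configurations at which $F$ is pre-expansive with window $\{e\}$ form a dense $G_\delta$ set of measure $1$.
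\item For almost every $c$ and all large $n$, the origin separates $c$, by time $C|B_n|$, from every other configuration that agrees with $c$ outside $B_n$.
\end{enumerate}
\end{theo}

The perturbation $\delta$ in the first item may have infinite support. The time in the third item is optimal by Proposition~\ref{prop:lower}.

\subsection{The automaton}

Let $a$ be an axis for $S$, let $N=|a|$, and let $p\geq\max(|A|,10\cdot4^{N+1})$ be prime. We view $A$ as a subset of $\K$ and, independently, give it any group law. The alphabet is the product group
\[Q=A\times\K\times\K^\times\times\K^\times.\]
A configuration has four layers $(w,u,\alpha,\beta)$, and we call the values of $\alpha$ and $\beta$ \emph{keys}. With subscripts denoting time, $F$ is defined by
\[w_{t+1}=H(w_t),\qquad u_{t+1}=\Gamma(v_t),\qquad \alpha_{t+1}(ga)=\alpha_t(g),\qquad\beta_{t+1}(ga^{-1})=\beta_t(g),\]
where $v_t$ is computed in each cell by the formula
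\[v=\alpha\beta\,u+\alpha^2\beta^3+\alpha^3\beta^4+\alpha^4\beta^5\,w.\]
The first layer makes $H$ a factor of $F$. From the configuration at time $t+1$ one recovers $w_t$, $\alpha_t$, $\beta_t$ and $v_t$ locally, and then $u_t$, because $\alpha\beta\neq0$. So $F$ is reversible.

For the next two lemmas we fix $\delta$ and the layers $w_0,u_0$ of $c$, so that only the initial keys of $c$ are random. Primes refer to the orbit of $c'=c\delta$. The layers $w_t$ and $w'_t$ are deterministic, and so are the ratios $\gamma_t=\alpha'_t/\alpha_t$ and $\eta_t=\beta'_t/\beta_t$. We put $\Delta_t=v'_t-v_t$.

\begin{lemm}\label{lem:local}
Let $g\in\G$ and $t\geq0$.
\begin{enumerate}
\item $\Delta_t(g)$ depends only on the initial keys in $g\Sigma^t$.
\item Let $\xi$ be one of the two keys $\alpha_0(ga^{-t})$ and $\beta_0(ga^t)$, and fix all other initial keys. Whether $F^t(c)$ and $F^t(c')$ differ at $g$ does not depend on $\xi$. If they do, then $\Delta_t(g)$ is a non-constant polynomial in $\xi$ of degree at most $5$.
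\end{enumerate}
\end{lemm}
\begin{proof}
We have $\alpha_t(g)=\alpha_0(ga^{-t})$ and $\beta_t(g)=\beta_0(ga^t)$. By induction on $t$, the values $u_t(g)$ and $u'_t(g)$ depend only on the initial keys in $gS\Sigma^{t-1}$ (on none if $t=0$), and $v_t(g)$ and $v'_t(g)$ depend only on those in $g\Sigma^t$. This proves the first item. By \eqref{eq:axis}, it also shows that $u_t(g)$ and $u'_t(g)$ do not depend on $\xi$. Hence neither does the presence of a difference at $g$.

Omitting $g$ and $t$ from the notation, we have
\[\Delta=\lambda_1\alpha\beta+\lambda_2\alpha^2\beta^3+\lambda_3\alpha^3\beta^4+\lambda_4\alpha^4\beta^5,\]
where
\[\lambda_1=\gamma\eta u'-u,\quad\lambda_2=\gamma^2\eta^3-1,\quad\lambda_3=\gamma^3\eta^4-1,\quad\lambda_4=\gamma^4\eta^5w'-w\]
do not depend on $\xi$. If $\lambda_2=\lambda_3=0$ then $\gamma\eta=1$, and so $\gamma=\eta=1$. If also $\lambda_1=\lambda_4=0$ then $u=u'$ and $w=w'$, so the two states are equal. Thus some $\lambda_i$ is non-zero when the states differ. The four monomials have distinct positive degrees in $\alpha$, and also in $\beta$, which gives the second item.
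\end{proof}

We now define cells $x_t$ such that $F^t(c)$ and $F^t(c')$ differ at $x_t$. Order $S$ arbitrarily, and let $x_0\in B_n$ be a cell where $\delta$ is not the identity. Given $x=x_t$, use the first rule that applies.
\begin{enumerate}
\item If $x\neq e$ and $\Delta_t(x)_{s(x)}\neq0$, let $x_{t+1}=x\,s(x)$.
\item If $\gamma_t(x)\neq1$, let $x_{t+1}=xa$.
\item If $\eta_t(x)\neq1$, let $x_{t+1}=xa^{-1}$.
\item If $w_t(x)\neq w'_t(x)$, let $x_{t+1}=xs$ for the first $s\in S$ with $w_{t+1}(xs)\neq w'_{t+1}(xs)$. There is one, because $S$ is a neighborhood of $H^{-1}$.
\item Otherwise $u_t(x)\neq u'_t(x)$, and $\Delta=\alpha\beta(u'-u)\neq0$ at this cell. Let $x_{t+1}=xs$ for the first $s$ with $\Delta_t(x)_s\neq0$.
\end{enumerate}
In each case the two orbits differ at $x_{t+1}$ at time $t+1$. Moreover $x_{t+1}$ lies in $x_t\Sigma$, and it is determined by $t$, $x_t$ and $\Delta_t(x_t)$.

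The path may travel along with one of the two layers of keys, but it cannot travel with both. This is the idea of the next proof.

\begin{lemm}\label{lem:fresh}
Conditionally on any value of $(x_0,\dots,x_t)$ with $x_t\neq e$, the first rule applies at time $t$ with probability at least $1-10/p$.
\end{lemm}
\begin{proof}
Let $(y_0,\dots,y_t)$ be a value of positive probability, and let $E$ be the event that the path begins in this way. We claim that $E$ does not depend on at least one of the keys $\alpha_0(y_ta^{-t})$ and $\beta_0(y_ta^t)$.

This is clear for $t=0$. For $t\geq1$, the event $E$ is determined by the values $\Delta_j(y_j)$ with $j<t$. Since $y_j\in y_{t-1}\Sigma^{t-1-j}$, Lemma~\ref{lem:local} shows that it is determined by the initial keys in $y_{t-1}\Sigma^{t-1}$. If this set contained both $y_ta^{-t}$ and $y_ta^t$, we would have $a^{2t}\in\Sigma^{2t-2}$, contrary to \eqref{eq:axis}. The claim follows.

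Call this key $\xi$, and fix all other initial keys in such a way that $E$ holds. Then $\xi$ is still uniform in $\K^\times$, and the two orbits differ at $y_t$ at time $t$. By Lemmas~\ref{lem:local} and~\ref{lem:hash}, the coordinate $s(y_t)$ of $\Delta_t(y_t)$ vanishes with probability at most $10/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
By Lemma~\ref{lem:fresh} and the choice of $p$, Lemma~\ref{lem:walk} applies to $(x_t)$. If $x_j=e$, the origin separates $c$ and $c\delta$ by time $j$. Integrating over $w_0$ and $u_0$ gives the first item.

For each non-trivial $\delta$ of finite support, the set of $c$ that the origin separates from $c\delta$ is open and has measure $1$, so it is dense. There are countably many such $\delta$, which gives the second item.

Finally let $t_n=\lceil|B_n|\log_2|Q|\rceil+3n$, which is $O(|B_n|)$. The probability that $c$ is not separated from $c\delta$ by time $t_n$, for some non-trivial $\delta$ supported in $B_n$, is at most $|Q|^{|B_n|}4^n2^{-t_n}\leq2^{-n}$. The Borel--Cantelli lemma gives the third item.
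\end{proof}

\begin{rem}
If $H$ is the identity on two letters, then $F$ is not transitive. So pre-expansivity almost everywhere does not imply transitivity. Note also that $F$ is not pre-expansive everywhere. When all keys equal $1$, a difference in the coordinate $u_e$ of a single cell stays in that cell forever.
\end{rem}

\section{$k$-expansivity on Groups with a Regular Normal Form}
\label{sec:k}

A \emph{regular normal form}, or \emph{rational cross-section}, of $\G$ is a regular language $L$ over a finite set of generators that contains exactly one word for each element of $\G$ \cite{gilmancross}. Examples are the reduced words of a free group and the words $e_1^{i_1}\cdots e_d^{i_d}$ of $\Z^d$. Automatic groups, hence hyperbolic groups, and virtually polycyclic groups all have one; see \cite{bodart} for references and further examples. We take $S$ to contain the alphabet of $L$.

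\begin{theo}\label{thm:k}
Let $\G$ have a regular normal form and let $k\geq1$. There is a CA on a full shift over $\G$ for which the origin separates any two distinct configurations that differ in at most $k$ cells. In particular this CA is $k'$-expansive for all $1\leq k'\leq k$.
\end{theo}

The proof has two steps. We first detect a bounded number of differences in one static layer, whatever the other layers contain. We then change coordinates so that every perturbation of at most $k$ cells affects that layer.

\subsection{Reading a static layer}

As in Kari's aperiodic tile set \cite{karitiles}, real numbers will be represented by frequencies, and linear operations on them will be performed with bounded carries. The numbers delivered at the origin are power sums, like the syndromes of a Reed--Solomon code. We identify $\Z_n$ with $\{0,\dots,n-1\}$.

\begin{lemm}\label{lem:read}
For every $m\geq1$ there are $n\geq2$ and a CA $E$ on $(\Z_n^3)^\G$, with layers $(w,b,r)$, with the following property. If the layers $w$ of two configurations differ in at least one and at most $m$ cells, then their layers $r$ differ at the origin at some time.
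\end{lemm}
\begin{proof}
For a word $\omega\in S^*$, let $\ell(\omega)$ be its length and $\overline\omega$ the element it represents. Write $\varnothing$ for the empty word. Number the letters by a bijection $\nu:S\to\{1,\dots,|S|\}$, and extend it by $\nu(\varnothing)=0$ and $\nu(\omega s)=|S|\nu(\omega)+\nu(s)$. Then $\nu$ is injective on $S^*$.

Take a complete deterministic automaton for $L$, with state set $P$, and let $I=P\times\{0,\dots,m-1\}$. Define $V(\omega)\in\N^I$ as follows: its coordinate $(q,i)$ is $\nu(\omega)^i$ if $q$ is the state reached after reading $\omega$, and is $0$ otherwise (here $0^0=1$). By the binomial formula, there are matrices $N_s$ with entries in $\N$ such that
\[V(\omega s)=N_sV(\omega)\qquad(\omega\in S^*,\ s\in S).\]
Choose an integer $D$ such that all row sums of $\sum_sN_s$ are at most $D/2-1$. Let $R=\{0,\dots,2D-1\}^I$ and $n=|R|$. The layer $r$ takes its values in $R$, which we identify with $\Z_n$ by any bijection. The layer $w$ never changes, and the other two evolve by
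\begin{align*}
b_{t+1}(g)&=b_t(g)+w(g)-n\,\epsilon_t(g),\\
r_{t+1}(g)&=r_t(g)-D\,\theta_t(g)+\epsilon_t(g)V(\varnothing)+\sum_{s\in S}N_s\,\theta_t(gs^{-1}),
\end{align*}
where the carries are
\[\epsilon_t(g)=\left\lfloor\frac{b_t(g)+w(g)}{n}\right\rfloor\in\{0,1\},\qquad\theta_t(g)=\left\lfloor\frac{r_t(g)}{D}\right\rfloor\in\{0,1\}^I.\]
Each coordinate of $r_{t+1}(g)$ lies between $0$ and $D-1+D/2$, so this defines a CA.

Let $f_t(g)=\frac1t\sum_{j<t}\theta_j(g)$. Summing both equations over time gives
\[f_t=\frac{w}{nD}\,V(\varnothing)+\Lambda f_t+O(1/t),\quad\text{where}\quad(\Lambda f)(g)=\frac1D\sum_{s\in S}N_sf(gs^{-1}),\]
and the error term is uniform in $g$. The operator $\Lambda$ has norm at most $1/2$ for the supremum norm. Hence $f_t$ converges to $\sum_{j\geq0}\Lambda^j\bigl(\frac{w}{nD}V(\varnothing)\bigr)$, whatever $b_0$ and $r_0$ are. At the origin,
\[\lim_{t\to\infty}f_t(e)=\frac1{nD}\sum_{\omega\in S^*}D^{-\ell(\omega)}\,w(\overline\omega^{-1})\,V(\omega).\]
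Adding the coordinates $(q,i)$ over the accepting states $q$, we see that the sequence $(r_t(e))_{t\in\N}$ determines the $m$ numbers
\[\sum_{\omega\in L}D^{-\ell(\omega)}\,w(\overline\omega^{-1})\,\nu(\omega)^i\qquad(0\leq i<m).\]

Suppose that $w$ and $w'$ differ in at most $m$ cells and give the same numbers. Put $z_\omega=D^{-\ell(\omega)}\bigl(w(\overline\omega^{-1})-w'(\overline\omega^{-1})\bigr)$ for $\omega\in L$, the difference being taken in $\Z$. Since $\omega\mapsto\overline\omega^{-1}$ is a bijection from $L$ to $\G$, at most $m$ of the $z_\omega$ are non-zero. They satisfy $\sum_\omega z_\omega\nu(\omega)^i=0$ for $0\leq i<m$, and the $\nu(\omega)$ are distinct. By the Vandermonde determinant all $z_\omega$ vanish, so $w=w'$.
\end{proof}

\subsection{Spreading a perturbation}

In Lemma~\ref{lem:read} the alphabet depends on $m$. It is therefore essential that $m$ does not depend on the alphabet in the next lemma.

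\begin{lemm}\label{lem:spread}
Let $k\geq1$ and $m=k(6k+1)$. For every $n\geq2$ there is a reversible CA $\Psi$ on $(\Z_n^3)^\G$ that modifies only the first layer and has the following property. If two distinct configurations differ in at most $k$ cells, then the first layers of their images differ in at least one and at most $m$ cells.
\end{lemm}
\begin{proof}
Choose $x_j\in\G$ with $|x_j|=10^j$, and let $X=\{x_1,\dots,x_{6k}\}$. We first check that
\begin{equation}\label{eq:sidon}
|yX\cap y'X|\leq2\quad\text{whenever }y\neq y'.
\end{equation}
For $i\neq j$, the length of $x_i^{-1}x_j$ lies between $0.9$ and $1.1$ times $10^{\max(i,j)}$, so it determines $\max(i,j)$. Suppose that $yx_i=y'x_{i'}$, $yx_j=y'x_{j'}$ and $yx_l=y'x_{l'}$ with $i<j<l$. Then $\max(i',j')=j$ and $\max(i',l')=l$. Hence $l'=l$ and $y=y'$.

Split $X$ into two sets $X_1$ and $X_2$ of size $3k$, and let $\Psi(w,b,r)=(\widetilde w,b,r)$, where
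\[\widetilde w(g)=w(g)+\sum_{x\in X_1}b(gx^{-1})+\sum_{x\in X_2}r(gx^{-1})\pmod n.\]
This CA is reversible. Let two configurations differ exactly on a set $U$ with $1\leq|U|\leq k$. The layers $\widetilde w$ can differ only on $U\cup UX$, which has at most $m$ cells.

If the layers $b$ and $r$ agree everywhere, then the layers $\widetilde w$ differ on $U$. Otherwise, say that the layers $b$ differ at $y$; the case of $r$ is the same with $X_2$ in place of $X_1$. By \eqref{eq:sidon}, at most $k+2(k-1)<3k$ cells of $yX_1$ belong to $U$ or to some $y'X$ with $y'\in U\setminus\{y\}$. At any other cell $g$ of $yX_1$, the only term of $\widetilde w(g)$ that differs is $b(y)$. So the layers $\widetilde w$ differ at $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $m=k(6k+1)$. Take $n$ and $E$ from Lemma~\ref{lem:read}, take $\Psi$ from Lemma~\ref{lem:spread}, and put $F=\Psi^{-1}\circ E\circ\Psi$. The layer $r$ of $F^t(c)$ is that of $E^t(\Psi(c))$, so the theorem follows from the two lemmas.
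\end{proof}

The decidability of pre-expansivity is another question raised in \cite{GNT}. Our construction answers it for $k$-expansivity.

\begin{coro}
For all fixed $d,k\geq1$, it is undecidable whether a CA on a full $\Z^d$-shift is $k$-expansive.
\end{coro}
\begin{proof}
Let $H$ be a one-dimensional CA on an alphabet $A$ with a spreading state $0$. By compactness, either all its orbits reach the zero configuration in bounded time, or $0$ never appears in some orbit. It is undecidable which case holds \cite{karinil}.

Modify $E$ by adding a layer $z$ on which $H$ acts along every line of direction $e_1$. In the rule for $r_{t+1}(g)$, keep the term $N_s\theta_t(gs^{-1})$ only when $z_t(gs^{-1})=0$. Take $n=|R|\,|A|$, encode the pair $(r,z)$ in the third layer, and conjugate by $\Psi$ as before.

In the first case the modification has no effect after a bounded time. The limit of $f_t$ is given by the same formula, so the CA is $k$-expansive. In the second case, start with a layer $z$ whose orbit avoids $0$. Then no carry passes from one cell to another. The effect of changing the first layer in $k$ cells stays within a bounded distance of these cells, which can be placed far from any given window.
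\end{proof}

\section{Cellular Automata on $\Z^d$, with $d\geq2$}
\label{sec:Zd}

\subsection{A reversible pre-expansive CA}

We now remove the exceptional configurations of Theorem~\ref{thm:ae}, at the price of local constraints on the keys.

\begin{theo}\label{thm:sft}
For every $d\geq2$ there are a non-empty $\Z^d$-SFT $Z$, an alphabet $Q$ with $|Q|\geq2$, and a reversible pre-expansive CA on $Z\times Q^{\Z^d}$. More precisely, for some constant $C$ and all $n$, the origin separates by time $C(n+1)^d$ any two distinct configurations that agree outside $B_n$.
\end{theo}

The time is optimal by Proposition~\ref{prop:lower}, and by Remark~\ref{rem:nopos} the space carries no positively expansive CA.

The keys will be constant on hyperplanes, so that a finite perturbation cannot alter them. Differences then obey a linear rule, and one sequence of keys can serve for all backgrounds. Local constraints will force the keys to form such a sequence. These constraints need an auxiliary layer, whose own perturbations must also be detected. This is the role of the layer $w$ below.

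Fix a prime $p\geq640$, and let $\K$ and $\Gamma$ be as in Section~\ref{sec:tools}. Write $\pi(x)$ for the first coordinate of $x\in\Z^d$. Given $y\in(\K^\times)^\Z$ and $u_0,w_0\in\K^{\Z^d}$, define
\begin{equation}\label{eq:linear}
\begin{gathered}
\alpha_t(x)=y(\pi(x)-2t),\qquad v_t=\alpha_tu_t+\alpha_t^2w_t,\\
u_{t+1}=\Gamma(v_t),\qquad w_{t+1}(x)=w_t(x+2e_1).
\end{gathered}
\end{equation}
The keys and the layer $w$ move in opposite directions. We say that $y$ \emph{reveals} $(u_0,w_0)$ by time $t$ if $(u_j(0),w_j(0))\neq(0,0)$ for some $j\leq t$.

\begin{lemm}\label{lem:reveal}
Let $(u_0,w_0)$ be non-zero and supported in $B_n$. Whether $y$ reveals it by time $t$ depends only on the restriction of $y$ to $[-2t,t]$. For uniformly random $y$, this fails with probability at most $4^n2^{-t}$.
\end{lemm}
\begin{proof}
By induction on $t$, the value $u_t(x)$ depends only on the $y(i)$ with $\pi(x)-2t<i\leq\pi(x)+t$, and $v_t(x)$ depends only on these and on $y(\pi(x)-2t)$. The layer $w_t$ does not depend on $y$. The first assertion follows.

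We define cells $x_t$ with $(u_t(x_t),w_t(x_t))\neq(0,0)$, starting from any such $x_0\in B_n$. Given $x=x_t$, use the first rule that applies.
\begin{enumerate}
\item If $x\neq0$ and $v_t(x)_{s(x)}\neq0$, let $x_{t+1}=x+s(x)$.
\item If $w_t(x)\neq0$, let $x_{t+1}=x-2e_1$.
\item Otherwise $v_t(x)=\alpha_t(x)u_t(x)\neq0$. Let $x_{t+1}=x+s$ for the first $s$ with $v_t(x)_s\neq0$.
\end{enumerate}
The index $i_t=\pi(x_t)-2t$ is strictly decreasing. Fix a value of $(x_0,\dots,x_t)$ with $x_t\neq0$. The event that the path begins in this way is determined by the $v_j(x_j)$ with $j<t$. So this event, like $u_t(x_t)$, depends only on the $y(i)$ with $i>i_t$. Once these are fixed so that the event holds, $\xi=y(i_t)$ is still uniform, and
\[v_t(x_t)=u_t(x_t)\,\xi+w_t(x_t)\,\xi^2\]
is a non-constant polynomial in $\xi$. By Lemma~\ref{lem:hash}, the first rule applies with probability at least $1-10/p\geq1-4^{-3}$. We conclude by Lemma~\ref{lem:walk} with $N=2$.
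\end{proof}

We need sequences that work for all perturbations and after all translations. We obtain them from the Lov\'asz local lemma, which was used in a similar way to avoid forbidden words in \cite{RU}. Its statement is as follows \cite[Lemma~5.1.1]{AlonSpencer}. Consider finitely many events $E_i$, where $E_i$ is mutually independent of the other events $E_j$ with $j\notin J_i$. If there are $\rho_i\in[0,1)$ such that $\Pr(E_i)\leq\rho_i\prod_{j\in J_i}(1-\rho_j)$ for all $i$, then with positive probability no $E_i$ occurs.

\begin{lemm}\label{lem:keys}
There are an integer $C$ and a non-empty effective subshift $Y\subseteq(\K^\times)^\Z$ such that, for all $n\geq0$, every $y\in Y$ reveals every non-zero pair supported in $B_n$ by time $t_n=C(n+1)^d$.
\end{lemm}
\begin{proof}
Let $E_n$ be the set of $y$ that fail to reveal, by time $t_n$, some non-zero pair supported in $B_n$. Put $\rho_n=2^{-t_n/4}$. Since $|B_n|\leq2^d(n+1)^d$, Lemma~\ref{lem:reveal} allows us to choose $C$ so large that
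\[\Pr(E_n)\leq|\K|^{2|B_n|}\,4^n\,2^{-t_n}\leq2^{-t_n/2}\quad\text{for all }n,\qquad\text{and}\qquad\sum_{m\geq0}t_m\rho_m\leq\frac1{64}.\]
For $j\in\Z$, let $E_{n,j}$ be the translate of $E_n$ by $j$, and give it the weight $\rho_n$. It is determined by an interval of at most $4t_n$ coordinates. For each $m$, this interval meets those of at most $4t_n+4t_m\leq8t_nt_m$ events $E_{m,j'}$. Using $1-\rho\geq2^{-2\rho}$ for $0\leq\rho\leq1/2$, we get
\[\rho_n\prod_{m\geq0}(1-\rho_m)^{8t_nt_m}\geq\rho_n\,2^{-16t_n\sum_mt_m\rho_m}\geq2^{-t_n/2}\geq\Pr(E_{n,j}).\]
By the local lemma, every finite family of the events $E_{n,j}$ can be avoided. They are clopen, so by compactness the set $Y$ of sequences avoiding all of them is a non-empty subshift. It is effective, because a finite list of words defining $E_n$ can be computed from $n$ by running \eqref{eq:linear}.
\end{proof}

The last ingredient is the simulation theorem of Aubrun and Sablik and of Durand, Romashchenko and Shen.

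\begin{theo}[\cite{AS,DRS}]\label{thm:simulation}
Let $Y\subseteq A^\Z$ be an effective subshift. Then the set of configurations $(i,j)\mapsto y(i)$, for $y\in Y$, is the image of a $\Z^2$-SFT under a letter-to-letter map.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:sft}]
Apply Theorem~\ref{thm:simulation} to the subshift $Y$ of Lemma~\ref{lem:keys}, and extend the resulting configurations to $\Z^d$ by making them constant in the remaining $d-2$ directions. We get a non-empty SFT $Z^+\subseteq A^{\Z^d}$ and a map $\kappa:A\to\K^\times$ such that, for every $\zeta\in Z^+$, there is $y\in Y$ with
\begin{equation}\label{eq:cover}
\kappa(\zeta(x))=y(\pi(x))\quad\text{for all }x\in\Z^d.
\end{equation}
The alphabet $A$ may be larger than $\K$. We view it as a subset of $\K^r$ for some $r\geq1$, and let $\Gamma$ act on each of the $r$ coordinates separately.

For a configuration $c$, let $c^*(x)=c(-x)$. Put $Z^-=\{\zeta^*:\zeta\in Z^+\}$, $Z=Z^+\times Z^-$ and $Q=\K^r\times\K^r$. For $\zeta\in Z^+$, $\zeta'\in Z^-$ and $u\in(\K^r)^{\Z^d}$, let
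\[\Phi(\zeta,\zeta',u)=\Gamma\bigl(\kappa(\zeta)\,u+\kappa(\zeta)^2\,\zeta'\bigr).\]
The CA $F$ acts on configurations $(\zeta^+,\zeta^-,u^+,u^-)\in Z\times Q^{\Z^d}$ by
\begin{align*}
\zeta^+_{t+1}(x)&=\zeta^+_t(x-2e_1),& u^+_{t+1}&=\Phi(\zeta^+_t,\zeta^-_t,u^+_t),\\
\zeta^-_{t+1}(x)&=\zeta^-_t(x+2e_1),& u^-_{t+1}&=\Phi\bigl((\zeta^-_t)^*,(\zeta^+_t)^*,(u^-_t)^*\bigr)^*.
\end{align*}
It preserves $Z\times Q^{\Z^d}$, since it only translates $\zeta^+$ and $\zeta^-$. It is reversible, since $\Gamma$ is reversible and $\kappa$ does not vanish. It commutes with the involution
\[(\zeta^+,\zeta^-,u^+,u^-)\mapsto\bigl((\zeta^-)^*,(\zeta^+)^*,(u^-)^*,(u^+)^*\bigr).\]

Take two distinct configurations that agree outside $B_n$. The reflection $x\mapsto-x$ fixes the origin and $B_n$. So, applying the involution if necessary, we may assume that they differ in $\zeta^-$ or in $u^+$.

Since $d\geq2$, every hyperplane $\pi^{-1}(i)$ contains cells outside $B_n$. Hence the two layers $\zeta^+$, even if they differ, satisfy \eqref{eq:cover} with the same $y\in Y$. In both orbits we then have $\kappa(\zeta^+_t(x))=y(\pi(x)-2t)$.

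Choose one of the $r$ coordinates in which the layers $(u^+,\zeta^-)$ differ at time $0$. Let $u_t$ be the difference between the two layers $u^+_t$ in this coordinate, and let $w_t$ be the difference between the two layers $\zeta^-_t$. As $\Gamma$ is additive, $(u_t,w_t)$ satisfies \eqref{eq:linear}. The pair $(u_0,w_0)$ is non-zero and supported in $B_n$. By Lemma~\ref{lem:keys}, the two orbits differ at the origin at some time $t\leq C(n+1)^d$.
\end{proof}

\subsection{No Abelian CA is $k$-expansive for all $k$}

The impossibility theorem of \cite{GNT} leaves room, as its authors point out, for an Abelian CA that is $k$-expansive for every $k$ with windows growing with $k$. We close this gap. The proof combines their counting argument with their amplification argument, which we extend from simple Abelian CA to all Abelian CA.

\begin{theo}\label{thm:abelian}
For every Abelian CA $F$ on $Q^{\Z^d}$ with $d\geq2$, there is $k\geq1$ such that $F$ is not $k$-expansive.
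\end{theo}
\begin{proof}
Let $p$ be a prime dividing $|Q|$. The CA preserves the configurations with values in $\{v\in Q:pv=0\}$, so we may assume that $Q=\F_p^D$ with $D\geq1$. Let $R$ be the ring of finitely supported functions $\Z^d\to\F_p$ under convolution. If $q$ is a power of $p$ and $h\in R$, then $h^q$ is obtained from $h$ by dilating its support by the factor $q$.

The finite configurations form the module $R^D$. On it, $F$ acts as a matrix $T$ whose entries are supported in some ball $B_\rho$. Let $\chi$ be the characteristic polynomial of $T$, and write $z^t=\sum_{j<D}c_{t,j}z^j$ in $R[z]/(\chi)$. The coefficient of $z^j$ in $\chi$ is supported in $B_{\rho(D-j)}$. By induction, $c_{t,j}$ is supported in $B_{\rho(t-j)}$, and is zero for $t<j$. For $q$ a power of $p$ and $0\leq i<q$, the Frobenius identity gives
\begin{equation}\label{eq:frob}
z^{qt+i}=\sum_{j<D}c_{t,j}^{\,q}\,z^{qj+i}.
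\end{equation}

Let $m=\rho D+1$. We claim that there is a non-zero $h\in R$ such that all the products $hc_{t,l}$ vanish on $B_m$. By \eqref{eq:frob},
\[c_{qt+i,l}(x)=\sum_{j<D}\sum_{x'\in\Z^d}c_{t,j}(x')\,c_{qj+i,l}(x-qx').\]
Since $qj+i<qD$, only cells $x'\in B_{\rho D+2}$ contribute when $x\in B_{2q}$. So, for $x\in B_{2q}$, the sequence $(c_{\tau,l}(x))_{\tau\in\N}$ lies in the $\F_p$-space $U_q$ spanned by the sequences
\[\tau\mapsto\mathbf 1_{\{\tau\equiv i\ (\mathrm{mod}\ q)\}}\;c_{\lfloor\tau/q\rfloor,j}(x')\qquad(0\leq i<q,\ j<D,\ x'\in B_{\rho D+2}).\]
This space has dimension $O(q)$. If $q\geq m$ and $h$ is supported in $B_q$, then the sequences $\bigl((hc_{\tau,l})(x)\bigr)_{\tau\in\N}$, for $x\in B_m$ and $l<D$, also lie in $U_q$. They define a linear map from a space of dimension $|B_q|$ to a space of dimension $O(q)$. As $d\geq2$, its kernel is non-trivial for large $q$, which proves the claim.

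Fix such an $h$, let $k$ be the size of its support, and let $v\in R^D$ be a configuration whose only non-zero cell is the origin. For every power $q$ of $p$, the configuration $h^qv$ has exactly $k$ non-zero cells. By \eqref{eq:frob} and the Cayley--Hamilton theorem,
\[T^{qt+i}(h^qv)=\sum_{j<D}(hc_{t,j})^q\,T^{qj+i}v\qquad(t\geq0,\ 0\leq i<q).\]
In each term, the first factor is supported on cells of length at least $q(m+1)$, and the second is supported in $B_{\rho qD}$. Since $q(m+1)-\rho qD=2q$, the window $B_q$ does not separate $h^qv$ from $0$. As $q$ is arbitrarily large, $F$ is not $k$-expansive.
\end{proof}

\section{Open Problems}

Beyond dimension one, a single cell can detect all finite perturbations in almost every configuration of a full shift, and in every configuration of a suitable SFT. It can also detect all perturbations of a bounded number of cells in every configuration of a full shift. The following questions remain.
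\begin{itemize}
\item Can the SFT be removed from Theorem~\ref{thm:sft}? This is the original question of \cite{GNT}. Our method does not extend directly. A full shift contains constant configurations of keys, and with constant keys a linear rule for the differences is an Abelian CA.
\item Can the SFT of Theorem~\ref{thm:sft} be chosen strongly irreducible, or with a periodic point?
\item Do Theorems~\ref{thm:ae} and~\ref{thm:k} hold for all infinite finitely generated groups? Infinite torsion groups satisfy the hypothesis of neither.
\item Is there a reversible $2$-expansive CA on a free group of rank at least two?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AlonSpencer}
N.~Alon, J.~H. Spencer, The Probabilistic Method, 4th edition, Wiley, 2016.

\bibitem{AS}
N.~Aubrun, M.~Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, Acta Appl. Math. 126 (2013) 35--63.

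\bibitem{BRR}
F.~Bagnoli, R.~Rechtman, S.~Ruffo, Damage spreading and Lyapunov exponents in cellular automata, Phys. Lett. A 172 (1992) 34--38.

\bibitem{bodart}
C.~Bodart, Rational cross-sections, bounded generation and orders on groups, arXiv:2210.04219.

\bibitem{BGT}
F.~Bridoux, M.~Gadouleau, G.~Theyssier, Expansive automata networks, Theor. Comput. Sci. 843 (2020) 25--44.

\bibitem{CW}
J.~L. Carter, M.~N. Wegman, Universal classes of hash functions, J. Comput. Syst. Sci. 18 (1979) 143--154.

\bibitem{CDM}
N.~Castronuovo, A.~Dennunzio, L.~Margara, Decidability and characterization of expansivity for group cellular automata, arXiv:2510.14568.

\bibitem{cagroups}
T.~Ceccherini-Silberstein, M.~Coornaert, Cellular Automata and Groups, Springer, 2010.

\bibitem{DRS}
B.~Durand, A.~Romashchenko, A.~Shen, Fixed-point tile sets and their applications, J. Comput. Syst. Sci. 78 (2012) 731--764.

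\bibitem{EF}
D.~B.~A. Epstein, K.~Fujiwara, The second bounded cohomology of word-hyperbolic groups, Topology 36 (1997) 1275--1289.

\bibitem{GNT}
A.~Gajardo, V.~Nesme, G.~Theyssier, Pre-expansivity in cellular automata, Theor. Comput. Sci. 816 (2020) 37--66. arXiv:1603.07215.

\bibitem{gilmanlinear}
R.~H. Gilman, Classes of linear automata, Ergodic Theory Dynam. Systems 7 (1987) 105--118.

\bibitem{gilmancross}
R.~H. Gilman, Groups with a rational cross-section, in: Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111, Princeton University Press, 1987, pp. 175--183.

\bibitem{HST}
B.~Hellouin de Menibus, V.~Salo, G.~Theyssier, Characterizing asymptotic randomization in abelian cellular automata, Ergodic Theory Dynam. Systems 40 (2020) 923--952.

\bibitem{karinil}
J.~Kari, The nilpotency problem of one-dimensional cellular automata, SIAM J. Comput. 21 (1992) 571--586.

\bibitem{karitiles}
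J.~Kari, A small aperiodic set of Wang tiles, Discrete Math. 160 (1996) 259--264.

\bibitem{kurka}
P.~K\r{u}rka, Topological and Symbolic Dynamics, Soci\'et\'e Math\'ematique de France, 2003.

\bibitem{MH}
K.~Morita, M.~Harao, Computation universality of one-dimensional reversible (injective) cellular automata, Trans. IEICE E72 (1989) 758--762.

\bibitem{pivato}
M.~Pivato, Positive expansiveness versus network dimension in symbolic dynamical systems, Theor. Comput. Sci. 412 (2011) 3838--3855.

\bibitem{RU}
A.~Yu. Rumyantsev, M.~A. Ushakov, Forbidden substrings, Kolmogorov complexity and almost periodic sequences, in: STACS 2006, Lecture Notes in Comput. Sci. 3884, Springer, 2006, pp. 396--407.

\bibitem{shereshevsky}
M.~A. Shereshevsky, Expansiveness, entropy and polynomial growth for groups acting on subshifts by automorphisms, Indag. Math. 4 (1993) 203--210.

\end{thebibliography}

\end{document}
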